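\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bD}{\bm{D}_{\varphi}}
\newcommand{\bT}{\bm{T}_{\varphi}}
\newcommand{\bB}{\bm{B}_{\varphi}}
\newcommand{\bR}{\bm{R}_{\varphi}}
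\newcommand{\mg}{\bm{\mu}_{\gamma}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Dom}{\mathsf{Dom}}
\DeclareMathOperator{\Image}{\mathsf{Image}}

\title{Needle decompositions by Fubini's theorem\\
and sharp isoperimetry on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ohta constructed needle decompositions of non-reversible Finsler manifolds
and deduced an isoperimetric inequality involving the reversibility constant.
We give a short proof of these results.
The measures on the needles are written down explicitly
in terms of the Jacobian of the flow along transport rays,
and the disintegration formula is one application of Fubini's theorem.
The only other tools from measure theory are Rademacher's theorem,
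the density theorem and the area formula.
For the isoperimetric inequality we use the direction in which mass moves along each needle.
This shortens the one-dimensional argument and also removes the reversibility constant.
\medskip

\noindent
{\it Mathematics Subject Classification (2020)}: 53C60, 49Q20
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A needle decomposition splits a measure on a curved space into measures on geodesic segments,
each of which inherits the lower Ricci curvature bound of the space.
Klartag \cite{Kl} introduced such decompositions on weighted Riemannian manifolds,
building on the solutions of Monge's problem in \cite{EGan,CFM,FM},
and obtained a new proof of the isoperimetric inequalities of L\'evy--Gromov,
Bakry--Ledoux and E.~Milman \cite{Mi1,Mi2}.
Cavalletti and Mondino \cite{CM} extended the method to metric measure spaces,
and Ohta \cite{Oneedle} to non-reversible Finsler manifolds.

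Two routes to the Finsler theorem are available.
The first one \cite{CM,Oneedle} obtains the measures on the needles abstractly,
from measurable selection and the disintegration theorem.
Their properties are then recovered from the Brenier--McCann theorem,
the measure contraction property and the entropic curvature-dimension condition.
The second one is Klartag's.
It extends the guiding function to $\cC^{1,1}$-functions,
cuts the family of rays into countably many clusters,
parametrizes each cluster over a piece of a hypersurface, and assembles the results.
This route was adapted to Finsler surfaces in \cite{AK},
and to Tonelli Lagrangians, with simplifications, by Assouline \cite{As}.
The recent extension \cite{AM} proceeds by reduction to \cite{As}.

The purpose of this article is to prove the main theorems of \cite{Oneedle}
without either of these constructions.
Throughout, $(M,F)$ is a connected, forward and backward complete
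$\cC^{\infty}$-Finsler manifold of dimension $n \ge 1$ without boundary,
$d$ is its (asymmetric) distance,
and $\fm$ is a positive $\cC^{\infty}$-measure on $M$.
A function $\varphi$ is \emph{$1$-Lipschitz} if $\varphi(y)-\varphi(x) \le d(x,y)$ for all $x,y \in M$.
A \emph{transport ray}, or simply a \emph{ray}, of $\varphi$ is a non-constant unit speed geodesic
$\gamma:\Dom(\gamma) \lra M$ that satisfies $\varphi(\gamma(t))=t$
and is maximal with this property.
Let $\bR$ be the set of rays, and let $\bD$, $\bT$, $\bB$ be the sets of points
lying on no ray, on exactly one ray, and on at least two rays, respectively.
A measure on $\Image(\gamma)$ will also be viewed as a measure on the interval $\Dom(\gamma)$.

Let $\bs_{\kappa}$ be the solution of $\bs''+\kappa \bs=0$ with $\bs(0)=0$, $\bs'(0)=1$,
and put $\bm{\sigma}^{(\lambda)}_{\kappa}(r):=\bs_{\kappa}(\lambda r)/\bs_{\kappa}(r)$.
We read this as $\infty$ when $\kappa>0$ and $r \ge \pi/\sqrt{\kappa}$,
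and we read $1/(N-1)$ as $0$ when $N=\infty$.

\begin{theorem}[Needle decompositions]\label{th:needle}
Let $\varphi:M \lra \R$ be $1$-Lipschitz.
\begin{enumerate}[{\rm (i)}]
\item
We have $\fm(\bB)=0$, and $\bR$ is the quotient of $\bT$ by the relation of lying on a common ray.
There are a measure $\fv$ on $\bR$ and measures $\mg$ on $\Image(\gamma)$ such that
\begin{equation}\label{eq:disint}
\int_{\bT} g \,d\fm =\int_{\bR} \bigg( \int g \,d\mg \bigg) \fv(d\gamma)
\end{equation}
for all measurable $g \ge 0$.
Each $\mg$ of finite mass is a probability measure.
If $\fm(\bT)<\infty$, this is the case for $\fv$-almost all $\gamma$.

\item
For $\fv$-almost all $\gamma$ we have $\supp\mg=\Image(\gamma)$ and $\mg=\rho_{\gamma}(t) \,dt$,
where $\rho_{\gamma}$ is continuous on $\Dom(\gamma)$, and positive and $\cC^{\infty}$ in its interior.

\item
Suppose $\Ric_N \ge K$ with $K \in \R$, $N \in (-\infty,1) \cup [n,\infty]$ and $N \neq 1$.
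Then, for $\fv$-almost all $\gamma$, the function $\rho=\rho_{\gamma}=\e^{-\psi}$ satisfies
\begin{equation}\label{eq:CD}
\psi'' \ge K+\frac{(\psi')^2}{N-1}
\end{equation}
in the interior of $\Dom(\gamma)$.
Consequently, for interior points $s<t$ and $\lambda \in (0,1)$, we have
\begin{multline}\label{eq:CDN}
\rho\big( (1-\lambda)s+\lambda t \big) \\
 \ge \Big\{ \bm{\sigma}^{(1-\lambda)}_{K/(N-1)}(t-s) \rho(s)^{1/(N-1)}
 +\bm{\sigma}^{(\lambda)}_{K/(N-1)}(t-s) \rho(t)^{1/(N-1)} \Big\}^{N-1}
\end{multline}
when $N \neq \infty$, and when $N=\infty$ we have
\begin{equation}\label{eq:CDinf}
\log\rho\big( (1-\lambda)s+\lambda t \big)
 \ge (1-\lambda)\log\rho(s)+\lambda\log\rho(t)+\frac{K}{2}(1-\lambda)\lambda(t-s)^2.
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.1]{Oneedle}, with smooth densities and with $N \in (0,1)$ included.
In \cite{Oneedle} the $\mg$ are said to be probability measures without any proviso.
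Some proviso is necessary: for $\varphi(x)=x$ on $\R$ with the Lebesgue measure,
there is only one ray and it has infinite mass.

\begin{theorem}[Mean-zero functions]\label{th:mean0}
Let $f \in L^1(\fm)$ with $\int_M f \,d\fm=0$.
\begin{enumerate}[{\rm (i)}]
\item
Suppose $\int_M |f(x)|\{d(x_0,x)+d(x,x_0)\} \,\fm(dx)<\infty$ for some $x_0 \in M$.
Then $\int_M f\varphi \,d\fm$ attains a maximum among $1$-Lipschitz functions $\varphi$.
For every maximizer $\varphi$, we have $f=0$ almost everywhere on $\bD$ and,
for $\fv$-almost all $\gamma$,
\begin{equation}\label{eq:balance}
\int f \,d\mg=0, \qquad \int_{\{\varphi>r\}} f \,d\mg \ge 0 \quad \text{for all}\ r \in \R.
\end{equation}
\item
Without the moment condition, there still exists a $1$-Lipschitz function $\varphi$
with these two properties.
\end{enumerate}
\end{theorem}

Part (i) contains \cite[Theorem~1.2]{Oneedle}.
The inequality in \eqref{eq:balance} is not stated there, but it is known;
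see \cite[\S 4]{AK} and \cite[Theorem~5]{As}.
Part (ii) spares us any discussion of moments in the application.

For $\fm(M)=1$, put $B^+(A,\ve):=\{y \in M \,|\, \inf_{x \in A}d(x,y)<\ve\}$ and
\[ \fm^+(A):=\liminf_{\ve \downarrow 0} \frac{\fm(B^+(A,\ve) \setminus A)}{\ve}, \qquad
 \cI_{(M,F,\fm)}(\theta):=\inf_{\fm(A)=\theta} \fm^+(A), \]
where $A$ runs over Borel sets.
Let $\cI_{K,N,D}$ be Milman's model profile, recalled in \S \ref{ssc:model},
and let $\Lambda:=\sup_{v \neq 0}F(-v)/F(v) \in [1,\infty]$ be the reversibility constant.

\begin{theorem}[Isoperimetric inequality]\label{th:isop}
Suppose $\fm(M)=1$, $\diam M \le D \le \infty$ and $\Ric_N \ge K$,
with $K,N$ as in Theorem~$\ref{th:needle}${\rm (iii)}.
Then
\begin{equation}\label{eq:isop}
\cI_{(M,F,\fm)}(\theta) \ge \cI_{K,N,D}(\theta) \qquad \text{for all}\ \theta \in [0,1].
\end{equation}
If instead $n=N=1$, then $\Ric_1 \equiv 0$, $M$ is a circle and,
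with $L$ the larger of its two oriented lengths,
$\cI_{(M,F,\fm)}(\theta)=(1+\Lambda)/L=1/\diam M$ for $\theta \in (0,1)$.
\end{theorem}

In \cite[Theorem~1.3]{Oneedle} it is assumed that $\Lambda<\infty$,
and the lower bound is $\Lambda^{-1} \cI_{K,N,D}$.
(In the case $n=N=1$, the number called $D$ in the proof given there is our $L$.)
The factor $\Lambda^{-1}$ was removed for $K>0$ and $N=D=\infty$ in \cite{Osemi},
by a semigroup method.
The recent account in \cite{Kr} still quotes it for general $K,N,D$.
A related sharp inequality, for infinite measures with $\Ric_N \ge 0$, is due to Manini \cite{Ma}.
Isoperimetric comparison theorems for Lagrangians are also given in \cite[\S 6]{As}.
We have not compared their formulation with \eqref{eq:isop}, and claim no priority over them.

Let us describe the proofs.
Moving each point by time $t$ along its ray defines a map $\Phi_t$
that is Lipschitz on each of countably many sets, and so has a Jacobian $J_t$.
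Up to a constant, the measure on the ray through $x$ is $J_t(x) \,dt$.
We get \eqref{eq:disint} by integrating the change of variables formula for $\Phi_t$ in $t$,
so no transversal to the rays has to be chosen.
Since $J$ is a cocycle, \eqref{eq:CD} needs to be checked only at $t=0$,
where it is the classical Riccati inequality.
Finally, the inequality in \eqref{eq:balance} says that a set $A$ can be placed
towards the beginning of every needle.
It follows that the boundary points at which a needle leaves $A$
already account for $\cI_{K,N,D}$ (Lemma~\ref{lm:gap}),
and we never have to travel backwards along a needle.

Several ingredients are borrowed.
The barrier argument of Lemma~\ref{lm:taylor} is standard in weak KAM theory \cite{Fa}
and in Monge's problem \cite{FM,Kl,As}.
That the ends of rays form a null set is known from \cite{EGan,CFM,FM,BB}.
Needle densities are Jacobians already in \cite{Kl},
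and local solutions of the Hamilton--Jacobi equation with prescribed second order data appear in \cite{As}.
The perturbation in \S \ref{sc:mean0} is that of \cite{EGan,Kl,Oneedle},
and the comparison in \S \ref{ssc:comp} is classical (see \cite[\S 2]{Mi2}).
Averaging against a function with integral one on each orbit is a familiar device for group actions.
Our contribution is to use this device in place of the constructions above,
to replace the $\cC^{1,1}$-extension by a sum over polygons (Lemma~\ref{lm:jet}),
and to give Lemma~\ref{lm:gap}.

After the preliminaries in \S \ref{sc:prel},
we prove Theorem~\ref{th:needle}(i), (ii) in \S \ref{sc:needle},
Theorem~\ref{th:mean0} in \S \ref{sc:mean0},
Theorem~\ref{th:needle}(iii) in \S \ref{sc:curv},
and Theorem~\ref{th:isop} in \S \ref{sc:isop}.
Two questions are raised in \S \ref{sc:prob}.

\section{Preliminaries}\label{sc:prel}

\subsection{Finsler geometry}

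The following facts can be found in \cite{BCS,Sh,Obook}.
For $v \neq 0$, let $g_v$ be the inner product given by the fiberwise Hessian of $F^2/2$ at $v$.
Let $F^*$ be the dual norm.
The Legendre transform $\cL^*:T^*M \setminus 0 \lra TM \setminus 0$
is the inverse of the diffeomorphism $v \longmapsto g_v(v,\cdot)$, and $\nabla u:=\cL^*(du)$.
If $F^*(\alpha) \le 1=F(v)=\alpha(v)$, then $F^*(\alpha)=1$ and $v=\cL^*(\alpha)$,
and this vector is the fiberwise derivative of $F^*$ at $\alpha$.

\begin{enumerate}[(F1)]
\item
Any two points are joined by a minimal geodesic, and all geodesics extend to $\R$.
We write $E_t(\alpha):=\eta(t)$ for the geodesic $\eta$ with $\dot{\eta}(0)=\cL^*(\alpha)$.
The map $(t,\alpha) \longmapsto E_t(\alpha)$ is smooth on $\R \times (T^*M \setminus 0)$.

\item
Every point has a neighborhood $W$ such that $d$ is smooth on $W \times W$ off the diagonal.
Locally, $d$ is comparable to the Euclidean distance of a chart.

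\item
If $u$ is smooth on an open set and $F^*(du)=1$ there,
then the integral curves of $\nabla u$ are unit speed geodesics.
Moreover, $\Ric(\nabla u)$ equals the Ricci curvature of the Riemannian metric $g_{\nabla u}$
in the direction $\nabla u$ (\cite[\S 6.2]{Sh}).
For $n=1$ we set $\Ric=0$.
\end{enumerate}

\begin{definition}[Weighted Ricci curvature \cite{Oint}]
Along a unit speed geodesic $\eta$ with $\dot{\eta}(0)=v$, write
$\fm=\e^{-\Psi(t)} \vol_{g_{\dot{\eta}(t)}}$ at $\eta(t)$, and set
\[ \Ric_N(v):=\Ric(v)+\Psi''(0)-\frac{\Psi'(0)^2}{N-n}. \]
For $N=\infty$ the last term is dropped.
For $N=n$ it is dropped if $\Psi'(0)=0$, and otherwise $\Ric_n(v):=-\infty$.
By $\Ric_N \ge K$ we mean that $\Ric_N(v) \ge K$ for all unit vectors $v$.
\end{definition}

\subsection{Lipschitz maps}\label{ssc:lip}

We regard $\fm$ as a complete measure, and read the following notions in charts.
A map $\Phi$ is \emph{differentiable at $x$ along} a set $Z \ni x$ if
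$\Phi(y)=\Phi(x)+P(y-x)+o(|y-x|)$ for $y \in Z$, with $P$ linear.
If $x$ is a Lebesgue density point of $Z$, then for every $z \in \R^n$
\begin{equation}\label{eq:dense}
\text{there are points}\ x+rz+o(r) \in Z\ \text{as}\ r \downarrow 0.
\end{equation}
In this case $P$ is unique.
When $\Phi$ takes values in $M$, its \emph{Jacobian} at $x$ is $|\det P|$
times the ratio of the densities of $\fm$ at $\Phi(x)$ and at $x$.

We use three classical theorems (see \cite{EGar}).
Almost every point of a measurable set $Z$ is a density point.
A locally Lipschitz map on $Z$ is differentiable along $Z$ almost everywhere (Rademacher).
A locally Lipschitz map $\Phi:Z \lra M$ takes null sets to null sets and, if it is injective
with Jacobian $J$, satisfies
$\int_{\Phi(Z)} g \,d\fm=\int_Z (g \circ \Phi)J \,d\fm$ for $g \ge 0$ (the area formula).

\section{Construction of needle decompositions}\label{sc:needle}

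Fix a $1$-Lipschitz function $\varphi$.

\subsection{Transport rays}

Along a unit speed geodesic $\eta$ the function $\varphi(\eta(t))-t$ is non-increasing.
So if $\varphi(\eta(b))-\varphi(\eta(a))=b-a>0$, then $\eta|_{[a,b]}$ is part of a ray,
up to a shift of the parameter.
By (F1), two points with $\varphi(y)-\varphi(x)=d(x,y)>0$ thus lie on a common ray,
and the domains of rays are closed.
On a ray we have $d(\gamma(s),\gamma(t))=t-s$ for $s \le t$.

Let $S$ be the set of interior points of rays.
For $a<0<b$, let $S_{a,b}$ be the set of points $\eta(0)$,
where $\eta$ is a unit speed geodesic with $\varphi(\eta(b))-\varphi(\eta(a))=b-a$.
It is closed, since unit tangent spheres are compact, and $S=\bigcup_{j \ge 1} S_{-1/j,1/j}$.

\begin{lemma}\label{lm:taylor}
The function $\varphi$ is differentiable at each $x \in S$,
and only one ray passes through $x$, with velocity $\nabla\varphi(x)$.
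Given $a<0<b$, every point of $M$ is the center of a coordinate ball $U$ on which, for some $C$,
\begin{equation}\label{eq:taylor}
|\varphi(z)-\varphi(x)-d\varphi(x)(z-x)| \le C|z-x|^2
 \qquad (x \in S_{a,b} \cap U,\ z \in U).
\end{equation}
Moreover, $d\varphi$ is locally Lipschitz on $S_{a,b}$.
\end{lemma}

\begin{proof}
Take $W$ as in (F2).
Choose a small $\ve<\min\{-a,b\}$, and then $U$ with $\overline{U} \subset W$,
so that the points $\eta(\pm\ve)$ stay in a compact subset of $W \setminus \overline{U}$
for all unit speed geodesics $\eta$ with $\eta(0) \in U$.
If $x \in S_{a,b} \cap U$ and $\eta$ is as in the definition of $S_{a,b}$ with $\eta(0)=x$, then
\[ \ve-d\big( z,\eta(\ve) \big) \le \varphi(z)-\varphi(x) \le d\big( \eta(-\ve),z \big)-\ve. \]
The two outer functions of $z$ have $\cC^2$-norms on $U$ bounded independently of $x$.
Both vanish at $x$, so they have the same differential there.
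This gives differentiability and \eqref{eq:taylor}.
The velocity $v$ at $x$ of any ray containing $x$ satisfies
$F^*(d\varphi(x)) \le 1=F(v)=d\varphi(x)(v)$.
Hence $v=\nabla\varphi(x)$, and the ray is unique.

For $x,y \in S_{a,b}$ close to the center of $U$ and $|z-y|=|y-x|$,
apply \eqref{eq:taylor} to the pairs $(x,z)$, $(y,z)$ and $(x,y)$.
We find $|(d\varphi(y)-d\varphi(x))(z-y)| \le 6C|y-x|^2$,
and so $|d\varphi(y)-d\varphi(x)| \le 6C|y-x|$.
\end{proof}

For $x \in S$ and $t \in \R$, let $\gamma_x$ be the ray through $x$ and define
\begin{gather*}
\Phi_t(x):=E_t\big( d\varphi(x) \big), \qquad
 I_x:=\{ t \,|\, \varphi(x)+t\ \text{is interior to}\ \Dom(\gamma_x) \}, \\
S_t:=\{x \in S \,|\, t \in I_x\}.
\end{gather*}
Thus $\Phi_t(x)=\gamma_x(\varphi(x)+t)$ for $t \in \overline{I_x}$,
and $\Phi_t:S_t \lra S_{-t}$ is a bijection with inverse $\Phi_{-t}$.
The set $\{(x,t) \,|\, t \in I_x\}$ is the union of the sets $S_{a,b} \times (a,b)$
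over rational $a<0<b$, so it is Borel.
By Lemma~\ref{lm:taylor}, each $\Phi_t$ is locally Lipschitz on each $S_{a,b}$.
Note also that $\Phi_t(S_{a,b})=S_{a-t,b-t}$ for $a<t<b$.

\begin{lemma}\label{lm:ends}
The endpoints of rays form a null set.
Hence $\fm(\bB)=\fm(\bT \setminus S)=0$.
\end{lemma}

\begin{proof}
The Borel sets $Y_t:=\{x \in S \,|\, \inf I_x=-t\}$, $t>0$, are pairwise disjoint.
Since $\fm$ is $\sigma$-finite, there are $t_j \downarrow 0$ with $\fm(Y_{t_j})=0$.
Every initial point of a ray belongs to one of the null sets $\Phi_{-t_j}(Y_{t_j})$.
For terminal points use $\sup I_x$ in the same way.
The last assertion follows as $S \subset \bT$.
\end{proof}

Each point of $\bT$ lies on exactly one ray, and each ray meets $S \subset \bT$.
This identifies $\bR$ with the quotient of $\bT$.

\subsection{Jacobians}

Call $x \in S$ \emph{regular} if, for all rational $a<0<b$ with $x \in S_{a,b}$,
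the point $x$ is a density point of $S_{a,b}$ and $d\varphi$ is differentiable at $x$ along $S_{a,b}$.
Almost every point of $S$ is regular.
The derivative does not depend on $(a,b)$, since $S_{a,b}$ grows as $[a,b]$ shrinks.
Discarding a null set, we assume that the regular points form a Borel set
on which this derivative is a Borel function.

At a regular point $x$, the map $\Phi_t=E_t \circ d\varphi$ is differentiable along $S_{a,b}$,
and its derivative depends smoothly on $t \in \R$.
Let $J_t(x)$ be its Jacobian.
It is Borel in $(x,t)$, continuous in $t$, and smooth in $t$ where it is positive.

\begin{lemma}\label{lm:J}
Let $x$ be regular and $s \in I_x$.
Then $J_s(x)>0$.
If $\Phi_s(x)$ is also regular, then
\begin{equation}\label{eq:cocycle}
J_{s+t}(x)=J_s(x) J_t\big( \Phi_s(x) \big) \qquad \text{for all}\ t \in \R.
\end{equation}
\end{lemma}

\begin{proof}
Choose rational $a<0<b$ with $x \in S_{a,b}$ and $a<s<b$.
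As $\Phi_{-s}$ is locally Lipschitz on $\Phi_s(S_{a,b})=S_{a-s,b-s}$,
we have $|y-x| \le C|\Phi_s(y)-\Phi_s(x)|$ for $y \in S_{a,b}$ near $x$.
By \eqref{eq:dense} the derivative of $\Phi_s$ at $x$ is injective.
The chain rule for $\Phi_{s+t}=\Phi_t \circ \Phi_s$ along $S_{a,b}$ gives \eqref{eq:cocycle}.
\end{proof}

\subsection{Disintegration}

\begin{proof}[Proof of Theorem~$\ref{th:needle}${\rm (i), (ii)}]
For regular $x$, define a measure $\nu_x$ on the ray $\gamma_x$ by
\[ \nu_x(g):=\int_{I_x} g\big( \Phi_t(x) \big) J_t(x) \,dt. \]
By \eqref{eq:cocycle}, regular points on the same ray give proportional measures.
The positive Borel function
$k(x):=\e^{-|\varphi(x)|}/\int_{I_x} \e^{-|\varphi(x)+t|} \,dt$
satisfies $\int_{I_y} k(\Phi_t(y)) \,dt=1$ for every $y \in S$.
Let $g \ge 0$ be Borel.
We use Fubini's theorem, then the area formula for $\Phi_t:S_t \lra S_{-t}$
(on countably many disjoint pieces, each contained in some $S_{a,b}$),
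and then Fubini's theorem again:
\begin{align}
\int_S g \,d\fm
&=\int_{\R} \int_{S_{-t}} g(y) k\big( \Phi_{-t}(y) \big) \,\fm(dy) \,dt \nonumber\\
&=\int_{\R} \int_{S_t} g\big( \Phi_t(x) \big) k(x) J_t(x) \,\fm(dx) \,dt
 =\int_S \nu_x(g) k(x) \,\fm(dx). \label{eq:key}
\end{align}

It remains to normalize.
Fix a Borel function $w>0$ in $L^1(\fm)$.
Put $c(x):=\nu_x(1)$ if this is finite, and $c(x):=\nu_x(w)$ otherwise.
By \eqref{eq:key} we have $0<c(x)<\infty$ for almost all $x \in S$,
and $\nu_x(1)<\infty$ almost everywhere if $\fm(\bT)<\infty$.
The measure $\bm{\mu}_{\gamma_x}:=\nu_x/c(x)$ depends only on the ray $\gamma_x$.
With $p(x):=\gamma_x$, set
\[ \fv(Q):=\int_{p^{-1}(Q)} ck \,d\fm \]
for all $Q \subset \bR$ such that $p^{-1}(Q) \subset S$ is measurable.
Then $\mg$ is defined for $\fv$-almost all $\gamma$.
The function $\gamma \longmapsto \int g \,d\mg$ is measurable,
as its composition with $p$ equals $\nu_x(g)/c(x)$ almost everywhere.
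By Lemma~\ref{lm:ends}, \eqref{eq:key} is exactly \eqref{eq:disint}.
In particular an $\fm$-null set is $\mg$-null for almost all $\gamma$,
so \eqref{eq:disint} extends to measurable $g$.
This proves (i).
Since
\begin{equation}\label{eq:rho}
\rho_{\gamma_x}\big( \varphi(x)+t \big)=\frac{J_t(x)}{c(x)},
\end{equation}
(ii) follows from Lemma~\ref{lm:J}.
\end{proof}

\section{Needle decompositions for mean-zero functions}\label{sc:mean0}

For a $1$-Lipschitz function $\varphi$ and a non-empty compact set $Z \subset M$, put
\[ \xi_Z(x):=\min_{z \in Z}\{\varphi(z)+d(z,x)\}-\varphi(x) \ge 0. \]
Its zero set $Z^+$ consists of $Z$ and of the points that follow a point of $Z$ on a ray.
Theorem~\ref{th:mean0} is the combination of the next two lemmas.

\begin{lemma}\label{lm:var}
Under the moment condition, maximizers exist and each of them satisfies
\begin{equation}\label{eq:var}
\int_M f \cdot (\delta-\xi_Z)_+ \,d\fm \ge 0
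 \qquad \text{for all compact}\ Z \neq \emptyset\ \text{and all}\ \delta>0.
\end{equation}
Without the moment condition, some $1$-Lipschitz function satisfies \eqref{eq:var}.
\end{lemma}

\begin{proof}
As $f$ has mean zero, we may restrict to functions with $\varphi(x_0)=0$.
They satisfy $|\varphi(x)| \le d(x_0,x)+d(x,x_0)$ and form a compact set
for locally uniform convergence.
So a maximizer $\varphi$ exists by dominated convergence.
Comparing it with the $1$-Lipschitz function
$\min\{\varphi,\varphi+\xi_Z-\delta\}=\varphi-(\delta-\xi_Z)_+$ gives \eqref{eq:var}.

In general, exhaust $M$ by compact sets $C_j$ and put $f_j:=(f-c_j)\chi_{C_j}$,
where $c_j$ is the average of $f$ on $C_j$.
Then $f_j \to f$ in $L^1(\fm)$.
Maximizers $\varphi_j$ for $f_j$ with $\varphi_j(x_0)=0$ converge locally uniformly
to some $\varphi$ along a subsequence.
The corresponding functions $(\delta-\xi_Z)_+$ take values in $[0,\delta]$ and converge pointwise,
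so \eqref{eq:var} passes to the limit.
\end{proof}

\begin{lemma}
If \eqref{eq:var} holds, then $f=0$ almost everywhere on $\bD$,
and \eqref{eq:balance} holds for $\fv$-almost all $\gamma$.
\end{lemma}

\begin{proof}
Dividing \eqref{eq:var} by $\delta$ and letting $\delta \downarrow 0$, we get $\int_{Z^+} f \,d\fm \ge 0$.
Let $A$ be either a measurable subset of $\bD$, or a set $p^{-1}(Q) \cap \{\varphi>r\}$
with $Q \subset \bR$ measurable and $r \in [-\infty,\infty)$.
For compact $Z \subset A$ we have $Z \subset Z^+ \subset A$ up to endpoints of rays.
Lemma~\ref{lm:ends} and inner regularity thus give $\int_A f \,d\fm \ge 0$.

Therefore $f \ge 0$ almost everywhere on $\bD$.
By \eqref{eq:disint}, for almost all $\gamma$ we also have $\int_{\{\varphi>r\}} f \,d\mg \ge 0$
for $r=-\infty$ and all rational $r$, hence for all $r$.
Now in
\[ 0=\int_{\bD} f \,d\fm +\int_{\bR} \bigg( \int f \,d\mg \bigg) \fv(d\gamma) \]
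both integrands are non-negative, so both vanish almost everywhere.
\end{proof}

\section{Curvature of needles}\label{sc:curv}

Let $\varphi$ again be any $1$-Lipschitz function, and $K,N$ as in Theorem~\ref{th:needle}(iii).

\subsection{The differential inequality}

\begin{lemma}\label{lm:jet}
Let $x$ be regular, and $x \in S_{a,b}$ with $a,b$ rational.
There is a smooth solution $u$ of $F^*(du)=1$ near $x$ such that
$d\varphi(y)=du(y)+o(|y-x|)$ for $y \in S_{a,b}$.
\end{lemma}

\begin{proof}
In a chart centered at $x$, write $d\varphi(y)=\alpha+P(y,\cdot)+o(|y|)$ for $y \in S_{a,b}$,
with a bilinear form $P$.
We first show that $P$ is symmetric.
Given points $z_0,z_1,\ldots,z_l=z_0$ in $\R^n$,
use \eqref{eq:dense} to pick $y_i=rz_i+o(r) \in S_{a,b}$ with $y_l=y_0$.
Apply \eqref{eq:taylor} to the pairs $(y_i,y_{i+1})$ and sum over $i$.
The terms involving $\varphi(y_i)$ or $\alpha$ cancel.
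Dividing by $r^2$ and letting $r \downarrow 0$, we obtain
\[ \bigg| \sum_{i=0}^{l-1} P(z_i,z_{i+1}-z_i) \bigg| \le C\sum_{i=0}^{l-1} |z_{i+1}-z_i|^2. \]
For $v,v' \in \R^n$, take $z_i=\cos(2\pi i/l)v+\sin(2\pi i/l)v'$ and let $l \to \infty$.
The left side tends to $\pi|P(v,v')-P(v',v)|$ and the right side tends to $0$.

The fiberwise derivative of $F^*$ at $\alpha$ is $V:=\nabla\varphi(x)$,
which is transverse to the hyperplane $\Sigma:=\ker\alpha$.
Hence the Cauchy problem
\[ F^*(du)=1, \qquad u(z)=\tfrac{1}{2}P(z,z)\ \text{on}\ \Sigma, \qquad du(0)=\alpha \]
is non-characteristic, and has a smooth local solution
by the method of characteristics (\cite[\S 3.2]{Ev}).
Its coordinate Hessian at $0$ agrees with $P$ on $\Sigma \times \Sigma$.
Differentiating $F^*(du)=1$ at $0$, and $F^*(d\varphi)=1$ at $0$ along $S_{a,b}$,
we see that both forms take the value $-\del_y F^*(0,\alpha)(z)$ on $(z,V)$ for every $z$.
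Since both are symmetric, they coincide.
\end{proof}

\begin{proposition}
If $\Ric_N \ge K$, then \eqref{eq:CD} holds for $\fv$-almost all $\gamma$.
\end{proposition}

\begin{proof}
By \eqref{eq:disint}, almost every interior point of almost every ray is regular.
As $\rho_{\gamma}$ is smooth, \eqref{eq:rho} shows that it is enough to prove \eqref{eq:CD} at $t=0$
for $\psi(t):=-\log J_t(x)$, with $x$ regular.

Take $u$ from Lemma~\ref{lm:jet}.
The maps $\Phi_t$ and $E_t \circ du$ have the same derivative at $x$,
and for small $t$ the latter is the flow of $\nabla u$ by (F3).
For the Riemannian metric $g:=g_{\nabla u}$, the gradient of $u$ is again $\nabla u$, and it has length one.
Put $\eta(t):=\Phi_t(x)$ and $h(t):=\Delta_g u(\eta(t))$.
The derivative of $\log J_t(x)$ is the divergence of $\nabla u$ with respect to $\fm$,
so $\psi'=\Psi'-h$.
If $n=1$, then $h=0$ and the claim is the definition of $\Ric_N \ge K$.
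If $n \ge 2$, then the Riemannian Bochner formula, (F3) and $\Hess_g u(\nabla u,\cdot)=0$ give
\[ -h'=\Ric(\dot{\eta})+\|\Hess_g u\|_g^2 \ge \Ric(\dot{\eta})+\frac{h^2}{n-1}. \]
For $N \neq n,\infty$, it follows that
\[ \psi'' \ge K+\frac{(\Psi')^2}{N-n}+\frac{h^2}{n-1}
 =K+\frac{(\Psi'-h)^2}{N-1}+\frac{\{(n-1)\Psi'+(N-n)h\}^2}{(n-1)(N-n)(N-1)}, \]
and the last denominator is positive for $N>n$ and for $N<1$.
For $N=\infty$ we get $\psi'' \ge K$ at once, and for $N=n$ we use $\Psi'=0$.
\end{proof}

\subsection{Comparison on intervals}\label{ssc:comp}

For $H \in \R$ we define a model density $\omega_H:\R \lra [0,\infty]$.
If $N=\infty$, then $\omega_H(t):=\e^{Ht-Kt^2/2}$.
Otherwise put $\kappa:=K/(N-1)$ and
\[ \omega_H(t):=\bigg( \bs'_{\kappa}(t)+\frac{H}{N-1}\bs_{\kappa}(t) \bigg)^{N-1} \]
on the largest interval around $0$ where the expression in parentheses is positive.
Outside this interval, $\omega_H:=0$ if $N>1$ and $\omega_H:=\infty$ if $N<1$.
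The next lemma completes the proof of Theorem~\ref{th:needle}.

\begin{lemma}\label{lm:comp}
Let $\rho=\e^{-\psi}$ be smooth and satisfy \eqref{eq:CD} on an open interval $I$.
Then
\begin{equation}\label{eq:comp}
\rho(t) \le \rho(s) \omega_H(t-s) \qquad \text{for}\ s,t \in I,\ \text{where}\ H:=\rho'(s)/\rho(s).
\end{equation}
Moreover, \eqref{eq:CDN} holds if $N \neq \infty$, and \eqref{eq:CDinf} holds if $N=\infty$.
\end{lemma}

\begin{proof}
For $N=\infty$, both claims express the convexity of $\psi(t)-Kt^2/2$.
Otherwise $y:=\rho^{1/(N-1)}$ satisfies $(N-1)(y''+\kappa y) \le 0$.
If $z$ is a positive solution of $z''+\kappa z=0$ on a subinterval and $R:=(N-1)y/z$,
then $z^2 R'=(N-1)(y'z-yz')$ is non-increasing there.

First let $z$ agree with $y$ to first order at $s$.
Then $R \le N-1$, that is, $\rho \le z^{N-1}$, between the zeros of $z$ nearest to $s$.
For $N>1$ these zeros are not in $I$, as $y>0$.
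For $N<1$ there is nothing to prove beyond them.
This gives \eqref{eq:comp}.

Next let $s<t$, and assume $t-s<\pi/\sqrt{\kappa}$ if $\kappa>0$.
Let $z$ agree with $y$ at $s$ and at $t$.
At $(1-\lambda)s+\lambda t$ it equals the expression in braces in \eqref{eq:CDN}, so it is positive on $[s,t]$.
Now $R$ is first non-decreasing and then non-increasing, and it equals $N-1$ at both ends.
Hence $R \ge N-1$, which is \eqref{eq:CDN}.
The remaining case $\kappa>0$, $t-s \ge \pi/\sqrt{\kappa}$ is excluded by \eqref{eq:comp} if $N>1$,
and the right side of \eqref{eq:CDN} is $0$ in that case if $N<1$.
\end{proof}

\section{Isoperimetric inequalities}\label{sc:isop}

\subsection{The inequality on a needle}\label{ssc:model}

Milman's profile is
\begin{equation}\label{eq:model}
\cI_{K,N,D}(\theta):=\inf_{H,a,b} \max\bigg\{ \frac{\theta}{\int_{-a}^0 \omega_H \,dt},
 \frac{1-\theta}{\int_0^b \omega_H \,dt} \bigg\},
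\end{equation}
where $H \in \R$ and $a,b>0$ with $a+b=D$ (and $a=b=\infty$ if $D=\infty$).
It vanishes at $\theta=0,1$, as one sees by letting $H \to \pm\infty$.
For $N \in (-\infty,0] \cup (1,\infty]$, it coincides with the infimum of the half-line profiles
of the model densities (\cite[Theorem~1.3]{Mi2}), which is the description used in \cite{Oneedle}.
Our proof needs only \eqref{eq:model}.

\begin{lemma}\label{lm:gap}
Let $\mu=\rho \,dt$ be a probability measure on an open interval $I$ of length at most $D$,
with $\rho$ as in Lemma~$\ref{lm:comp}$.
Let $A \subset I$ be relatively closed, with $\mu(A)=\theta \in (0,1)$ and
\begin{equation}\label{eq:front}
\mu\big( A \cap (-\infty,r] \big) \ge \theta \mu\big( (-\infty,r] \big) \qquad \text{for all}\ r \in \R.
\end{equation}
Then the components $(s_i,t_i)$ of $I \setminus A$ satisfy
$s_i \in A$ and $\sum_i \rho(s_i) \ge \cI_{K,N,D}(\theta)$.
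\end{lemma}

\begin{proof}
Put $m_i:=\mu((-\infty,s_i])$ and write $\mu((s_i,t_i))=(1-\theta)q_i$.
Then $q_i>0$ and $\sum_i q_i=1$.
Letting $r \uparrow t_i$ in \eqref{eq:front} yields $m_i \ge \theta\{m_i+(1-\theta)q_i\}$,
that is, $m_i \ge \theta q_i$.
In particular $s_i \in I$, and so $s_i \in A$.
Choose $a,b$ as in \eqref{eq:model} with $I \subset (s_i-a,s_i+b)$.
By \eqref{eq:comp}, with $H:=\rho'(s_i)/\rho(s_i)$,
\[ \theta q_i \le m_i \le \rho(s_i) \int_{-a}^0 \omega_H \,dt, \qquad
 (1-\theta)q_i \le 1-m_i \le \rho(s_i) \int_0^b \omega_H \,dt. \]
Thus $\rho(s_i) \ge q_i \cI_{K,N,D}(\theta)$, and we sum over $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:isop}}

Let $\fm(A)=\theta \in (0,1)$ and $\fm^+(A)<\infty$.
Since $\overline{A} \subset B^+(A,\ve)=B^+(\overline{A},\ve)$ for all $\ve>0$,
we have $\fm(\overline{A})=\theta$ and $\fm^+(\overline{A})=\fm^+(A)$.
So we may assume that $A$ is closed.

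\begin{step}[The case $N \neq 1$]
Apply Theorem~\ref{th:mean0}(ii) to $f:=\theta-\chi_A$.
As $f$ vanishes nowhere, $\fm(\bD)=0$.
Hence $\fv$ and almost all $\mg$ are probability measures.
Let $I$ be the interior of $\Dom(\gamma)$, which has length at most $D$.
For almost all $\gamma$, \eqref{eq:balance} says that $I \cap \gamma^{-1}(A)$
has $\mg$-measure $\theta$ and satisfies \eqref{eq:front}.
In the notation of Lemma~\ref{lm:gap}, we have $\gamma(s_i) \in A$
and $d(\gamma(s_i),\gamma(t))=t-s_i$ for $t \in (s_i,t_i)$.
So $\gamma$ maps the disjoint intervals $(s_i,\min\{s_i+\ve,t_i\})$ into $B^+(A,\ve) \setminus A$.
By \eqref{eq:disint} and Fatou's lemma,
\[ \fm^+(A) \ge \int_{\bR} \liminf_{j \to \infty}
 \frac{\mg(B^+(A,\ve_j) \setminus A)}{\ve_j} \,\fv(d\gamma) \]
for a sequence $\ve_j \downarrow 0$ realizing $\fm^+(A)$.
The integrand is at least $\sum_i \rho_{\gamma}(s_i) \ge \cI_{K,N,D}(\theta)$,
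which proves \eqref{eq:isop}.
\end{step}

\begin{step}[The case $n=N=1$]
Take a coordinate $x$ with $\fm=dx$.
The bound $\Ric_1 \ge K$ forces $\Psi' \equiv 0$.
Hence $\Ric_1 \equiv 0$, and $F(\pm\del/\del x)$ are constants $c_{\pm}$.
Completeness and $\fm(M)=1$ then give $M=\R/\Z$.
The complement of $A$ contains an open arc with both ends in $A$,
so $\fm^+(A) \ge c_+^{-1}+c_-^{-1}$, with equality when $A$ is an arc.
This number is $(1+\Lambda)/L$, because $L=\max\{c_+,c_-\}$ and $L/\Lambda=\min\{c_+,c_-\}$.
It is also the reciprocal of $\diam M=\max_{0 \le x \le 1} \min\{c_+x,c_-(1-x)\}$.
\qed
\end{step}

\subsection{A corollary}

For $K>0$ and $N \in (1,\infty)$, the function $\cI_{K,N,\infty}$
is the spherical profile (\cite[Corollary~1.4]{Mi1}).
Theorem~\ref{th:isop} therefore contains the following statement,
in which equality holds for round spheres.

\begin{corollary}[L\'evy--Gromov inequality]
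Suppose $\fm(M)=1$ and $\Ric_N \ge K>0$, with $N \in [n,\infty)$ and $N>1$.
Put $\kappa:=K/(N-1)$, and let $\omega$ be the probability density on $[0,\pi/\sqrt{\kappa}]$
proportional to $\bs_{\kappa}^{N-1}$.
If $\fm(A)=\int_0^R \omega \,dt$ with $R \in [0,\pi/\sqrt{\kappa}]$, then $\fm^+(A) \ge \omega(R)$.
\end{corollary}

\section{Further problems}\label{sc:prob}

\begin{enumerate}[(A)]
\item
\emph{Equality.}
Only the points where a needle leaves $A$ contribute in Lemma~\ref{lm:gap}.
It would be interesting to use this to describe the non-reversible spaces
for which equality holds in \eqref{eq:isop}.

\item
\emph{Non-smooth spaces.}
Lemmas~\ref{lm:var} and \ref{lm:gap} use no differentiable structure on $M$.
We expect \eqref{eq:isop} to hold for asymmetric metric measure spaces
admitting needle decompositions as in Theorem~\ref{th:needle}.
The construction in \S \ref{sc:needle}, however, depends on charts.
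\end{enumerate}

\end{document}
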